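\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\rr{\mathbb{R}}
\def\ss{\mathbb{S}}
\def\tr{\operatorname{tr}}
\def\div{\operatorname{div}}
\def\o{\omega}
\def\p{\partial}
\def\S{\Sigma}
\def\<{\langle}
\def\>{\rangle}
\def\W{\mathcal{W}}
\def\K{\mathcal{K}}
\def\D{\mathcal{D}}
\def\one{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}

\title[Stable anisotropic capillary hypersurfaces in a wedge]{Stable anisotropic capillary hypersurfaces\\ in a wedge and the degree of the Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the classification of weakly stable anisotropic capillary hypersurfaces, due to Guo and Xia, from a half-space to a wedge. In $\rr^3$, for every anisotropy and all wetting coefficients for which the truncated Wulff body is nonempty, we prove that a compact immersed anisotropic capillary surface of nonnegative constant anisotropic mean curvature is weakly stable if and only if it is a truncated Wulff shape. Nothing is assumed about its topology or its boundary. For the other wetting coefficients we obtain the same conclusion when the boundary curves are simple, or when the Wulff shape has a planar shadow boundary in the direction of the edge. We also prove a partial extension in every dimension.
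\end{abstract}

\maketitle

\section{Introduction}

In the absence of gravity, a drop or a crystal in a container is modelled by a critical point of the sum of a surface energy and a wetting energy, with the volume fixed. The equilibrium is called weakly stable if the second variation is nonnegative for all volume-preserving deformations. A basic question is whether the energy minimizers are the only weakly stable equilibria.

Let $F:\ss^n\to\rr_+$, $n\geq2$, be a smooth function such that $A_F=D^2F+F\,{\rm Id}$ is positive definite. It is the support function of a smooth strictly convex body $\W$, whose boundary $\W_F$ is the Wulff shape. The anisotropic area of an oriented hypersurface is $\int_\S F(\nu)\,dA$, and its critical points under a volume constraint have constant anisotropic mean curvature $H_F$ (CAMC). Among closed hypersurfaces, only the Wulff shape is weakly stable, by Barbosa--do Carmo \cite{BdC} for $F\equiv1$ and Palmer \cite{Pa} in general. In a half-space, Souam \cite{Souam} for $F\equiv 1$ and Guo--Xia \cite{GX} for every $F$ proved that a compact immersed capillary hypersurface is weakly stable only if it is a truncated Wulff shape. Their theorems need no assumption on the boundary.

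We study the same question in a wedge
\[
B=\{x\in\rr^{n+1}:\ \<x,\bar N_1\>\leq0,\ \<x,\bar N_2\>\leq0\},
\]
where $\bar N_1,\bar N_2$ are linearly independent unit vectors. The two faces carry wetting coefficients $\o_1,\o_2\in\rr$. Put
\begin{equation}\label{K}
\delta_i(y)=\o_i-\<y,\bar N_i\>,\qquad \K=\{y\in\W:\ \delta_1(y)\geq0,\ \delta_2(y)\geq0\}.
\end{equation}
When the truncated Wulff body $\K$ has interior points, a rescaled translate of it minimizes the energy \cite{Wint,ZAT}. Replacing $(F,\nu,\o_i)$ by $(F(-\,\cdot),-\nu,-\o_i)$ reverses the sign of $H_F$ and does not affect stability. As in \cite{Souam}, we use this to arrange that $H_F\geq0$. \emph{The body $\K$ always refers to the data after this normalization.}

The earlier results in a wedge are of two kinds. Those of the first kind restrict the boundary. Choe--Koiso \cite{CK} treated $F\equiv1$ and contact angles at least $\pi/2$, assuming that the boundary is embedded if $n=2$ and convex on both faces if $n\geq3$. Li--Xiong \cite{LX} allowed more faces. Koiso \cite{Koiso} proved an anisotropic version, again for embedded or convex boundary, and Oka \cite{Oka} considered anisotropic equilibria that meet the edge. Results of the second kind allow any boundary but restrict the angles. Souam \cite{Souam} treated $F\equiv1$ and angles close to $\pi/2$; his proof applies when the affine subspace $\{\delta_1=\delta_2=0\}$ meets the open unit ball. The anisotropic Alexandrov theorem of Ma--Ma--Yang \cite{MMY} likewise requires this subspace to meet $\W$. See also Rosales \cite{Rosales} for free boundaries in convex cones.

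This condition excludes every configuration whose minimizer is a liquid bridge, joining the two faces without touching the edge. For example, let $F\equiv1$, let the wedge have opening $\alpha$, and write $\o_i=-\cos\theta_i$ with $\theta_i\in(0,\pi)$. Spherical bridges exist for $\theta_1+\theta_2>\pi+\alpha$ (see \cite{McCuan}), and the subspace then misses $\W$. On the other hand, $\K\neq\emptyset$ is the Concus--Finn condition $\theta_1+\theta_2\geq\pi-\alpha$ \cite{CF}. Our main result removes both kinds of restriction in $\rr^3$, on the whole range $\K\neq\emptyset$.

\begin{theorem}[{\bf Theorem \ref{thmA'}}]\label{thmA}
Let $B$ be a wedge in $\rr^3$ and assume $\K\neq\emptyset$. A compact immersed anisotropic capillary CAMC surface in $B$ with $H_F\geq0$ is weakly stable if and only if it is a truncated Wulff shape.
\end{theorem}

The surface may have any genus and any number of boundary curves, these curves may intersect themselves, and the surface may meet the edge. For the remaining coefficients we prove the following. The rotation index of a boundary curve is defined in \eqref{rot}.

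\begin{theorem}[{\bf Theorem \ref{thmB'}}]\label{thmB}
Let $B$ be a wedge in $\rr^3$ whose edge has unit direction $e$, and let $\S$ be a compact immersed anisotropic capillary CAMC surface in $B$ with $H_F\geq0$. Assume that $\K=\emptyset$, that $\S$ meets both faces, and that one of the following holds:
\begin{itemize}
\item[(a)] each face contains a boundary curve of nonnegative rotation index;
\item[(b)] the curve along which $e$ is tangent to $\W_F$ is planar.
\end{itemize}
Then $\S$ is not weakly stable.
\end{theorem}

Condition (b) holds if $\W$ is an ellipsoid or has a plane of symmetry orthogonal to the edge. Condition (a) holds if the boundary curves are simple. This gives a statement with no restriction on $\o_1,\o_2$.

\begin{corollary}\label{cor}
Let $B$ be a wedge in $\rr^3$ and let $\o_1,\o_2$ be arbitrary. Let $\S$ be a compact immersed anisotropic capillary CAMC surface in $B$ with $H_F\geq 0$. Assume that each boundary curve of $\S$ is simple, or that {\rm (b)} holds. Then $\S$ is weakly stable if and only if it is a truncated Wulff shape.
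\end{corollary}

In all dimensions we have the following extension of the half-space theorem.

\begin{theorem}[{\bf Theorem \ref{thmC'}}]\label{thmC}
Let $\S$ be a compact immersed anisotropic capillary CAMC hypersurface with $H_F\geq0$ in a wedge $B\subset\rr^{n+1}$. Assume one of the following:
\begin{itemize}
\item[(i)] $\S$ misses one of the faces;
\item[(ii)] $\{\delta_1=\delta_2=0\}$ meets $\W$, which is automatic if $\S$ meets the edge;
\item[(iii)] $\{\delta_1=0\}$ meets $\K$, and the boundary of $\S$ on the second face is embedded as the boundary of a convex body.
\end{itemize}
Then $\S$ is weakly stable if and only if it is a truncated Wulff shape.
\end{theorem}

Case (i) is the theorem of Guo--Xia, and (ii) follows from their argument with small changes. Case (iii) uses the method of Choe--Koiso, but it needs convexity on only one face and no sign condition on the $\o_i$.

All the proofs use the test function of \cite{BdC,LX,Souam,GX}. Its second variation is the integral of the squared traceless anisotropic shape operator against a weight, and this weight must change sign when $\{\delta_1=\delta_2=0\}$ misses $\W$. Restoring a nonnegative weight produces boundary terms, as in \cite{CK}. For $n=2$, these have the wrong sign only if the total rotation index on some face is at least two. The new step is to pay for such terms with negative Gauss curvature. Translation along the edge gives a Jacobi field, and stability forces it to have only two nodal domains. We deduce a bound on the degree of the Gauss map, which shows that each extra turn of the boundary makes the Gauss map cover a cap of $\W_F$ negatively. The contribution of that cap is at least as large as the boundary term. Nodal domains of Jacobi fields were used earlier for capillary surfaces of genus zero \cite{RS,AS}, and our Euler characteristic count is in the spirit of \cite{Cheng}.

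We do not obtain the classification without any hypothesis. For $n=2$ one case is left open: $\K=\emptyset$, (b) fails, and all the curves on one face have negative rotation index, although their total signed area is necessarily positive. For $n\geq3$ we have only Theorem \ref{thmC}.

Section \ref{sec2} fixes the notation. Section \ref{sec3} computes the second variation of the test function, and Section \ref{sec4} bounds the degree of the Gauss map. Theorems \ref{thmC} and \ref{thmA} are proved in Section \ref{sec5}, and Theorem \ref{thmB} in Section \ref{sec6}. Appendix \ref{app} contains two consequences of the Wulff inequality.

\section{Notations and Preliminaries}\label{sec2}

The map $\Phi(z)=DF(z)+F(z)z$ is the inverse of the Gauss map of $\W_F$. For an immersion $x:\S\to\rr^{n+1}$ with unit normal $\nu$, we write
\[
\nu_F=\Phi(\nu),\qquad h_F(X,Y)=\<d\nu_F(X),Y\>,\qquad H_F=\tr d\nu_F.
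\]
The endomorphism $d\nu_F=A_F\circ d\nu$ of $T\S$ is diagonalizable, with real eigenvalues $\kappa_1^F,\dots,\kappa_n^F$. For $p\in\rr^{n+1}$ put
\[
F_p(z)=F(z)-\<p,z\>=\<\Phi(z)-p,z\>.
\]
If $p\in\W$, then $F_p\geq0$, and $F_p$ vanishes at no more than one point of $\ss^n$.

Let $P_i=\bar N_i^\perp$. The edge of $B$ is $P_1\cap P_2$. Throughout, $\S$ is a compact, connected, oriented $n$-manifold, possibly with corners of codimension two. The immersion $x:\S\to B$ is smooth up to the boundary and transversal to $P_1$, $P_2$ and the edge. We assume that $\p\S=\p_1\S\cup\p_2\S$, where $\p_i\S=x^{-1}(P_i)$, so that $\p_1\S\cap\p_2\S$ is the set of corners. Any of these sets may be empty.

Along $\p_i\S$, let $\mu$ be the outward unit conormal, and put $\sigma=\<\mu,\bar N_i\>>0$ and $c=\<\nu,\bar N_i\>$. The unit normal $\bar\nu$ of $\p_i\S$ in $P_i$ is fixed by
\begin{equation}\label{frame}
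\nu=\sigma\bar\nu+c\bar N_i,\qquad \mu=-c\bar\nu+\sigma\bar N_i.
\end{equation}

\begin{definition}
The immersion $x$ is anisotropic capillary CAMC if $H_F$ is constant and
\begin{equation}\label{cap}
\<\nu_F,\bar N_i\>=\o_i\quad\text{on }\p_i\S,\quad i=1,2.
\end{equation}
It is a truncated Wulff shape if, in addition, it is an embedding onto the closure of $(y+t\W_F)\cap{\rm int}\,B$ for some $y\in\rr^{n+1}$ and $t>0$.
\end{definition}

From now on $x$ is anisotropic capillary CAMC with $H_F\geq 0$. Differentiating \eqref{cap} shows that $d\nu_F$ maps $T(\p_i\S)$ to vectors orthogonal to both $\nu$ and $\bar N_i$. Hence $d\nu_F$ preserves $T(\p_i\S)$, and
\begin{equation}\label{Hi}
h_F(\mu,\mu)=H_F-H_i,\qquad\text{where } H_i:=\tr\big(d\nu_F|_{T(\p_i\S)}\big).
\end{equation}
If $\p_i\S\neq\emptyset$, then by transversality the section
\[
\K_i=\W\cap\{\delta_i=0\}
\]
is a smooth strictly convex body of dimension $n$. Along $\p_i\S$, the point $\nu_F$ is the point of $\p\K_i$ with outer normal $\bar\nu$. Thus $H_i$ is the anisotropic mean curvature of $\p_i\S\to P_i$ with respect to $\K_i$.

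The second variation of the energy is given by the form
\begin{equation}\label{Q}
Q(f,g)=\int_\S\big(\<A_F\nabla f,\nabla g\>-\<A_F\circ d\nu,d\nu\>fg\big)\,dA-\int_{\p\S}q_Ffg\,ds,
\end{equation}
where $q_F=-\frac c\sigma h_F(\mu,\mu)$; see \cite[Proposition 3.5]{GX}.

\begin{definition}
The immersion $x$ is weakly stable if $Q(f,f)\geq0$ for all $f\in H^1(\S)$ with $\int_\S f\,dA=0$.
\end{definition}

When there are no corners, this is the usual notion \cite[Proposition 3.6]{GX}. In general, the corner set has codimension two and hence zero capacity. So the definition is equivalent to nonnegativity of the second variation for volume-preserving variations supported away from the edge.

Introduce the operators
\[
J_Ff=\div(A_F\nabla f)+\<A_F\circ d\nu,d\nu\>f,\qquad R_Ff=\<A_F\nabla f,\mu\>-q_Ff.
\]
Then $Q(f,g)=-\int_\S gJ_Ff+\int_{\p\S}gR_Ff$. Since $H_F$ is constant, \cite[Proposition 4.3]{GX} gives, for every $a\in\rr^{n+1}$,
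\begin{equation}\label{J}
J_F\<a,\nu\>=0,\qquad J_F\<x,\nu\>=H_F,\qquad J_FF(\nu)=\tr (d\nu_F)^2.
\end{equation}

Call a map $Z:\S\to\rr^{n+1}$ \emph{parallel} if $dZ$ takes values in $T\S$. Constant vectors, $x$ and $\nu_F$ are parallel. For parallel $Z$ we have $\nabla\<Z,\nu\>=d\nu(Z^\S)$, where $Z^\S$ is the tangential part. Since $d\nu_F$ preserves $T(\p_i\S)$, it follows from \eqref{frame} that
\begin{equation}\label{R}
R_F\<Z,\nu\>=h_F(\mu,\mu)\Big(\<Z,\mu\>+\frac c\sigma\<Z,\nu\>\Big)=\frac{h_F(\mu,\mu)}{\sigma}\<Z,\bar N_i\>\quad\text{on }\p_i\S.
\end{equation}

\section{Integral formulas and the second variation}\label{sec3}

Fix $k\in\rr^{n+1}$ with $\delta_1(k)=\delta_2(k)=0$, and put $\xi=\nu_F-k$. Both $x$ and $\xi$ map $\p_i\S$ into $P_i$. The following vector field was used in special cases in \cite{AS,MMY}.

\begin{lemma}\label{lemX}
For parallel $Z_1,Z_2$, the field $X(Z_1,Z_2)=\<Z_1,\nu\>Z_2-\<Z_2,\nu\>Z_1$ is tangent to $\S$ and satisfies
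\begin{align*}
\div X&=\<Z_1,\nu\>\tr dZ_2-\<Z_2,\nu\>\tr dZ_1&&\text{in }\S,\\
\<X,\mu\>&=\<Z_1,\bar\nu\>\<Z_2,\bar N_i\>-\<Z_2,\bar\nu\>\<Z_1,\bar N_i\>&&\text{on }\p_i\S.
\end{align*}
\end{lemma}

\begin{proof}
We have $X=\<Z_1,\nu\>Z_2^\S-\<Z_2,\nu\>Z_1^\S$ and $\div Z^\S=\tr dZ-\<Z,\nu\>\tr d\nu$. The first formula follows from these and the symmetry of $d\nu$. The second follows from \eqref{frame}.
\end{proof}

Define the signed wetted area and the anisotropic boundary area by
\[
A_i=\frac1n\int_{\p_i\S}\<x,\bar\nu\>\,ds,\qquad L_i=\int_{\p_i\S}\<\xi,\bar\nu\>\,ds.
\]
The first identity below is the Minkowski formula of \cite{JWXZ,MMY}. The last is the anisotropic form of the balancing formula in \cite{CK}.

\begin{prop}\label{propM}
We have
\begin{equation}\label{mink}
n\int_\S\<\xi,\nu\>\,dA=H_F\int_\S\<x,\nu\>\,dA,\qquad \int_\S\nu\,dA=-\sum_iA_i\bar N_i,\qquad L_i=H_FA_i.
\end{equation}
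Moreover, $H_F>0$. If $\p_i\S$ is nonempty and has no corner points, then $A_i>0$.
\end{prop}

\begin{proof}
Integrate Lemma \ref{lemX} for the pairs $(\xi,x)$, $(a,x)$ and $(a,\xi)$, with $a$ constant. This gives the first two identities, together with $H_F\int_\S\nu=-\sum_iL_i\bar N_i$. The third identity follows because $\bar N_1,\bar N_2$ are independent.

Suppose that $\p_i\S$ is nonempty and closed. Then $\int_{\p_i\S}\bar\nu=0$. Hence $L_i=\int_{\p_i\S}\<\nu_F-p,\bar\nu\>>0$, where $p$ is any point in the relative interior of $\K_i$. It follows that $H_F>0$ and $A_i>0$. If $\S$ is closed, then $\int_\S\<\xi,\nu\>=\int_\S F(\nu)>0$, so again $H_F>0$.

Finally, suppose that $\S$ has a corner and $H_F=0$. We may take $k\in\W$ to be the value of $\nu_F$ at the corner. Then $\<\xi,\nu\>=F_k(\nu)\geq0$ has integral zero, so $\nu$ is constant and $x(\S)$ lies in a hyperplane $\Pi$. The map $x:{\rm int}\,\S\to\Pi\cap{\rm int}\,B$ is a proper local diffeomorphism into a connected set, so it is onto. The target is unbounded, which contradicts compactness.
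\end{proof}

After a dilation we may assume, for the rest of the paper, that $H_F=n$. Put
\[
\varphi=\<\xi-x,\nu\>,\qquad D=\tr(d\nu_F)^2-n=\sum_{j=1}^n(\kappa_j^F-1)^2.
\]
By \eqref{J}, \eqref{R} and \eqref{mink},
\begin{equation}\label{phi}
J_F\varphi=D,\qquad R_F\varphi=0,\qquad\int_\S\varphi\,dA=0.
\end{equation}

\begin{prop}\label{propQ}
For every $p\in\rr^{n+1}$,
\begin{equation}\label{Qphi}
-Q(\varphi,\varphi)=\int_\S\<\xi,\nu\>D\,dA=\int_\S F_p(\nu)D\,dA+\sum_i\delta_i(p)\D_i,
\end{equation}
where $\D_i=\int_{\p_i\S}\<\xi-x,\bar\nu\>h_F(\mu,\mu)\,ds$. If $\p_i\S$ is closed, then
\begin{equation}\label{Di}
\D_i=n(n-1)A_i-\int_{\p_i\S}\<\xi,\bar\nu\>H_i\,ds.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{phi}, $Q(\varphi,\varphi)=-\int_\S\varphi D$. Since $R_F\<x,\nu\>=0$, Green's formula gives
\[
\int_\S\<x,\nu\>D=\int_\S\varphi\,J_F\<x,\nu\>=n\int_\S\varphi=0.
\]
This proves the first equality in \eqref{Qphi}. On $\p_i\S$ we have $\varphi=\sigma\<\xi-x,\bar\nu\>$. Therefore Green's formula and \eqref{R} give
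\[
\int_\S\<a,\nu\>D=-\int_{\p\S}\varphi\,R_F\<a,\nu\>=-\sum_i\<a,\bar N_i\>\D_i.
\]
Take $a=p-k$. Then $\<\xi,\nu\>=F_p(\nu)+\<a,\nu\>$ and $\<a,\bar N_i\>=-\delta_i(p)$, and the second equality follows.

By \eqref{mink}, $\int_{\p_i\S}\<\xi-x,\bar\nu\>=L_i-nA_i=0$. So \eqref{Hi} gives $\D_i=\int_{\p_i\S}\<x-\xi,\bar\nu\>H_i$. If $\p_i\S$ is closed, apply Lemma \ref{lemX} to the hypersurface $\p_i\S\to P_i$ and the pair $(\xi,x)$. This yields $\int_{\p_i\S}\<x,\bar\nu\>H_i=(n-1)L_i=n(n-1)A_i$, which proves \eqref{Di}.
\end{proof}

\section{Nodal domains and the degree of the Gauss map}\label{sec4}

In this section $n=2$, and $\S$ meets both faces but not the edge. The letter $C$ runs over the boundary curves of $\S$. Let $\tau=\nu\times\mu$ be the positively oriented unit tangent of $C$, and write $d\bar\nu(\tau)=\kappa\tau$. The \emph{rotation index} of $C$, and its total on each face, are
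\begin{equation}\label{rot}
r_C=\frac1{2\pi}\int_C\kappa\,ds\in\mathbb Z,\qquad r_i=\sum_{C\subset\p_i\S}r_C.
\end{equation}
Thus a simple curve has $r_C=1$ if $\bar\nu$ points outward, and $r_C=-1$ otherwise. We write $t^\pm=\max\{\pm t,0\}$.

Put $K_F=\kappa_1^F\kappa_2^F$. Since $H_F=2$,
\begin{equation}\label{DK}
D=2(1-K_F)\geq0.
\end{equation}
The function $K_F$ is the Jacobian of $\nu_F:\S\to\W_F$. For almost every $y\in\W_F$, let $m(y)$ be the number of preimages of $y$, counted with the sign of $K_F$. The curve $\Gamma_i=\p\K_i$ divides $\W_F$ into the two disks $S_i^\pm=\W_F\cap\{\pm\delta_i>0\}$.

\begin{prop}\label{propdeg}
There is an integer $d$ such that
\begin{equation}\label{deg}
m=d-r_1\one_{S_1^-}-r_2\one_{S_2^-}\quad\text{a.e.},\qquad 2d=\chi(\S)+r_1+r_2.
\end{equation}
Moreover,
\begin{equation}\label{Di2}
\D_i=2\big(A_i-r_i|\K_i|\big).
\end{equation}
\end{prop}

\begin{proof}
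Orient $\Gamma_i$ as the boundary of $S_i^+$. Since $\sigma>0$, the vectors $\mu,\bar\nu,\tau$ at a point of $\p_i\S$ are determined by $\nu$ and $\bar N_i$. They therefore agree with the corresponding vectors of the surface $S_i^+$ at the point $\nu_F$. In particular, $\nu_F:C\to\Gamma_i$ is the composition of $\bar\nu$ with the inverse Gauss map of $\Gamma_i$, and so it has degree $r_C$. Since $d\nu_F(\tau)=H_i\tau$, we obtain
\[
\int_{\p_i\S}\<\xi,\bar\nu\>H_i\,ds=r_i\int_{\Gamma_i}\<y-k,\bar\nu\>\,ds=2r_i|\K_i|.
\]
Together with \eqref{Di}, this proves \eqref{Di2}.

By Stokes' theorem, the functional $\eta\mapsto\int_\S\nu_F^*\eta+\sum_ir_i\int_{S_i^-}\eta$ vanishes on exact $2$-forms on $\W_F$. Hence it equals $d\int_{\W_F}\eta$ for some $d\in\rr$. The area formula now gives the first part of \eqref{deg}, which also shows that $d\in\mathbb Z$.

Let $\eta_0$ be the Gauss curvature form of $\W_F$, so that $\nu_F^*\eta_0$ is that of $\S$. The geodesic curvature form $-\<d\tau,\mu\>$ of $\p_i\S$ is the pull-back under $\nu_F$ of that of $\p S_i^+$. By the Gauss--Bonnet theorem on $S_i^+$, the latter has integral $\int_{S_i^-}\eta_0-2\pi$. The Gauss--Bonnet theorem on $\S$ then gives
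\[
2\pi\chi(\S)=\Big(4\pi d-\sum_ir_i\int_{S_i^-}\eta_0\Big)+\sum_ir_i\Big(\int_{S_i^-}\eta_0-2\pi\Big),
\]
which is the second part of \eqref{deg}.
\end{proof}

Let $e$ be a unit vector along the edge, and put
\[
u=\<e,\nu\>,\qquad j_C=\max\{1,|r_C|\}.
\]
By \eqref{J} and \eqref{R}, $J_Fu=0$ and $R_Fu=0$. Hence $Q(u,g)=0$ for every $g\in H^1(\S)$.

\begin{lemma}\label{lemnodal}
Each boundary curve $C$ contains $2j_C$ points, in cyclic order, at which $u$ is alternately positive and negative. If $\S$ is weakly stable, then the sets $U_\pm=\{\pm u>0\}$ are connected.
\end{lemma}

\begin{proof}
On $C$ we have $u=\sigma\<e,\bar\nu\>$. If $r_C\neq0$, then $\bar\nu$ takes the values $e$ and $-e$ alternately at least $|r_C|$ times each. In any case $\int_C\<e,\bar\nu\>=0$, and $\<e,\bar\nu\>\not\equiv0$ because a closed immersed curve cannot be contained in a line. So $u$ takes both signs on $C$. This proves the first assertion.

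Suppose that $\S$ is weakly stable and that $\{u\neq0\}$ has three distinct components $U_1,U_2,U_3$. The Lipschitz functions $u_l=u\one_{U_l}$ satisfy $Q(u_l,u_l)=Q(u,u_l)=0$ and $Q(u_1,u_2)=0$. Some nonzero combination $f$ of $u_1$ and $u_2$ has mean zero, and $Q(f,f)=0$. Thus $f$ minimizes $Q$ among functions of mean zero, so $J_Ff$ is constant in the weak sense. The constant is zero, since $f=0$ on $U_3$. Unique continuation then gives $f\equiv0$, a contradiction.
\end{proof}

\begin{prop}\label{propchi}
If $\S$ is weakly stable, then
\begin{equation}\label{chi}
\chi(\S)\leq2-\sum_Cj_C.
\end{equation}
Consequently,
\begin{equation}\label{dbound}
2d\leq2-\sum_C(j_C-r_C),\qquad\text{and}\qquad m^-\geq\sum_i(r_i-1)^+\one_{S_i^-}\quad\text{a.e.}
\end{equation}
\end{prop}

\begin{proof}
Let $N=\sum_Cj_C$. Lemma \ref{lemnodal} provides $N$ boundary points in each of the connected open sets $U_\pm$. Join the points of each sign by a tree in $U_\pm$, and thicken the trees. This gives disjoint closed disks $\Delta_\pm\subset U_\pm$, each of which meets $\p\S$ in $N$ short arcs around the chosen points. Let $\S_0$ be the union of $\Delta_+$, $\Delta_-$ and a thin collar of $\p\S$. Then $\chi(\S_0)=2-2N$.

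The part of the inner boundary of the collar that lies outside $\Delta_+\cup\Delta_-$ consists of $2N$ arcs. Since the signs alternate, each of these arcs joins $\Delta_+$ to $\Delta_-$. Every circle of $\p\S_0\setminus\p\S$ contains one of these arcs, and hence at least two. So there are at most $N$ such circles. Each component of the closure of $\S\setminus\S_0$ is bounded by at least one of them and has Euler characteristic at most one. Therefore $\chi(\S)\leq2-2N+N$, which is \eqref{chi}.

The first part of \eqref{dbound} follows from \eqref{deg} and \eqref{chi}. Since $j_C-r_C\geq2r_C^-$, it implies $d+\sum_ir_i^-\leq1$. By \eqref{deg},
\[
m\leq1-\sum_ir_i^+\one_{S_i^-},
\]
and this implies the second part.
\end{proof}

\section{Rigidity for stable anisotropic capillary hypersurfaces in a wedge}\label{sec5}

Truncated Wulff shapes are weakly stable by Proposition \ref{propstable}, so only the converse has to be proved in each theorem. We first identify the umbilical case.

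\begin{lemma}\label{lemumb}
Let $\S$ be weakly stable, and let $p\in\W$. If $D=0$ wherever $F_p(\nu)>0$, then $\S$ is a truncated Wulff shape.
\end{lemma}

\begin{proof}
The normal $\nu$ is constant on $\{F_p(\nu)=0\}$. This set has empty interior because $H_F\neq0$. Hence $D\equiv0$, so $d\nu_F={\rm Id}$ and $x=y+\nu_F$ for a constant vector $y$. Thus
\[
x:{\rm int}\,\S\longrightarrow M:=(y+\W_F)\cap{\rm int}\,B
\]
is a proper local diffeomorphism. The set $M$ is the complement of at most two closed caps in $y+\W_F$. It is connected, so $x$ is a covering of $M$. By transversality, $M$ is homeomorphic to $\ss^n$, to an open ball, or to $\ss^{n-1}\times(0,1)$. The covering is therefore trivial, unless $n=2$ and $M$ is an annulus. In that case, a covering with $l$ sheets has $\chi(\S)=0$ and two boundary curves of rotation index $l$. Then \eqref{chi} gives $l=1$. Hence $x$ is an embedding onto $\overline M$.
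\end{proof}

\begin{theorem}\label{thmC'}
Under any of the assumptions {\rm (i)--(iii)} of Theorem \ref{thmC}, a weakly stable $\S$ is a truncated Wulff shape.
\end{theorem}

\begin{proof}
It suffices to find $p\in\W$ with $\delta_i(p)\D_i\geq0$ for $i=1,2$. Indeed, \eqref{phi}, \eqref{Qphi} and stability then give $\int_\S F_p(\nu)D\leq0$, and Lemma \ref{lemumb} applies.

In case (i), suppose that $\p_2\S=\emptyset$, so that $\D_2=0$. Take $p\in\K_1$ if $\p_1\S\neq\emptyset$, and any $p\in\W$ otherwise. In case (ii), take $p\in\W$ with $\delta_1(p)=\delta_2(p)=0$. If $\S$ meets the edge, the value of $\nu_F$ at a corner is such a point.

In case (iii), take $p\in\K$ with $\delta_1(p)=0$. Then $\delta_2(p)\geq0$, and we must show that $\D_2\geq0$. Let $\Omega\subset P_2$ be the convex body bounded by $x(\p_2\S)$. Since $A_2>0$, the normal $\bar\nu$ points out of $\Omega$. Define the mixed volumes $V_j$ by
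\[
|\Omega+t(\K_2-k)|=\sum_{j=0}^n\binom njV_jt^j.
\]
Then
\[
A_2=V_0,\qquad L_2=nV_1,\qquad\int_{\p_2\S}\<\xi,\bar\nu\>H_2\,ds=n(n-1)V_2.
\]
By \eqref{mink}, $V_1=V_0$. Minkowski's inequality $V_1^2\geq V_0V_2$ \cite[Theorem 7.2.1]{Schneider} gives $V_2\leq V_0$. Hence $\D_2\geq0$ by \eqref{Di}.
\end{proof}

\begin{theorem}\label{thmA'}
If $n=2$ and $\K\neq\emptyset$, then a weakly stable $\S$ is a truncated Wulff shape.
\end{theorem}

\begin{proof}
By Theorem \ref{thmC'}, we may assume that $\S$ meets both faces and misses the edge. Fix $p\in\K$, so that $F_p\geq0$ and $\delta_i(p)\geq0$. By \eqref{Qphi}, \eqref{DK} and \eqref{Di2},
\begin{equation}\label{main1}
-\frac12Q(\varphi,\varphi)=\int_\S F_p(\nu)(1-K_F^+)\,dA+\int_\S F_p(\nu)K_F^-\,dA+\sum_i\delta_i(p)\big(A_i-r_i|\K_i|\big).
\end{equation}

We first estimate the negative curvature term. Let $\nu_\W$ be the outer normal of $\W_F$. The divergence theorem for the field $y-p$ on the cap $\W\cap\{\delta_i\leq0\}$ gives
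\[
\int_{S_i^-}F_p(\nu_\W)\,dA=3\,|\W\cap\{\delta_i\leq0\}|+\delta_i(p)|\K_i|\geq\delta_i(p)|\K_i|.
\]
Almost every $y\in\W_F$ has at least $m^-(y)$ preimages at which $K_F<0$. Hence the area formula and \eqref{dbound} yield
\begin{equation}\label{main2}
\int_\S F_p(\nu)K_F^-\,dA\geq\int_{\W_F}F_p(\nu_\W)\,m^-\,dA\geq\sum_i(r_i-1)^+\delta_i(p)|\K_i|.
\end{equation}

Next we estimate the wetted areas. Proposition \ref{propiso}, applied to the curves $\p_i\S\to P_i$ and the convex body $\K_i-k$, gives $L_i^2\geq4|\K_i|A_i$. Since $L_i=2A_i>0$ by Proposition \ref{propM}, we get
\begin{equation}\label{main3}
A_i\geq|\K_i|.
\end{equation}

Insert \eqref{main2} into \eqref{main1}, and use $(r_i-1)^+-r_i\geq-1$ together with \eqref{main3}. By stability,
\begin{align*}
0\geq-\frac12Q(\varphi,\varphi)&\geq\int_\S F_p(\nu)(1-K_F^+)\,dA+\sum_i\delta_i(p)\big(A_i-|\K_i|\big)\\
&\geq\int_\S F_p(\nu)(1-K_F^+)\,dA.
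\end{align*}
By \eqref{DK}, $1-K_F^+\geq0$, with equality only where $D=0$. Lemma \ref{lemumb} completes the proof.
\end{proof}

\begin{remark}
Translation along the edge enters this proof only through \eqref{chi}. That inequality is automatic if all boundary curves are simple, because then $j_C=1$. The other computations hold equally for three faces with independent normals. So the same proof applies in a trihedral cone in $\rr^3$ with $\K\neq\emptyset$. There, a weakly stable surface with $H_F\geq0$ that misses the edges and has simple boundary curves is contained in a rescaled translate of $\W_F$.
\end{remark}

\section{The remaining wetting coefficients}\label{sec6}

\begin{theorem}\label{thmB'}
Let $n=2$ and $\K=\emptyset$, and let $\S$ meet both faces. If {\rm (a)} or {\rm (b)} of Theorem \ref{thmB} holds, then $\S$ is not weakly stable.
\end{theorem}

\begin{proof}
At a corner, $\nu_F$ would belong to $\K$. So $\S$ misses the edge, and Section \ref{sec4} applies. Suppose that $\S$ is weakly stable. Extend $m$ to the body $\W$ by the formula $m=d-\sum_ir_i\one_{\{\delta_i<0\}}$, and put
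\[
V=\frac13\int_\S\<x,\nu\>\,dA=\frac13\int_\S\<\xi,\nu\>\,dA,\qquad\widehat V=\int_\W m\,dy.
\]
The planes $\{\delta_i=0\}$ cut $\W$ into cells on which $m$ is constant, and both planes contain $k$. The divergence theorem on these cells gives
\[
3\widehat V=\int_{\W_F}m\,\<y-k,\nu_\W\>\,dA=\int_\S\<\xi,\nu\>K_F\,dA.
\]
Thus, by \eqref{Qphi} and \eqref{DK},
\begin{equation}\label{QV}
0\leq Q(\varphi,\varphi)=6(\widehat V-V).
\end{equation}

\emph{Case} (a). We claim that $V\geq0$. Put $w=\<x,\nu\>$, so that $Q(w,f)=-2\int_\S f$ for every $f$. If $V<0$, then $Q(w,w)>0$, and every function is the $Q$-orthogonal sum of a multiple of $w$ and a function of mean zero. Hence $Q\geq0$ on all of $H^1(\S)$. Since $Q(u^+,u^+)=0$, it follows that $J_Fu^+=0$ weakly. This contradicts unique continuation, because $u$ changes sign. The claim is proved.

Since $\K=\emptyset$, there are three cells, each of positive volume. On them $m$ takes the values $d-r_1$, $d-r_2$ and $d-r_1-r_2$. We always have $j_C\pm r_C\geq0$, and $j_C+r_C\geq1$ if $r_C\geq0$. So \eqref{dbound} and (a) give
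\[
2(d-r_1)\leq2-\sum_{C\subset\p_1\S}(j_C+r_C)-\sum_{C\subset\p_2\S}(j_C-r_C)\leq1.
\]
In the same way, $2(d-r_2)\leq1$ and $2(d-r_1-r_2)\leq0$. As $m$ is an integer, $m\leq0$ on $\W$. Together with $0\leq V\leq\widehat V$, this forces $m\equiv0$ and $Q(\varphi,\varphi)=0$. In particular, $r_1=r_2=0$.

Now $\varphi$ minimizes $Q$ among functions of mean zero, so $J_F\varphi=2(1-K_F)$ is constant. Since $\int_\S K_F=\int_{\W_F}m=0$, we get $K_F\equiv0$. The eigenvalues of $d\nu_F$ are therefore $0$ and $2$. Along $\p_1\S$, the function $H_1$ is one of these eigenvalues and has the sign of $\kappa$. Hence $\kappa\geq0$ there, and every closed curve $C\subset\p_1\S$ has $r_C\geq1$. This contradicts $r_1=0$.

\emph{Case} (b). The curve $\{\<e,\nu_\W\>=0\}$ projects along $e$ onto a closed convex curve, so its plane is transversal to $e$. Write this plane as $\{\ell=\ell_0\}$, where $\ell$ is linear and $\ell(e)=1$. The curve separates the two parts of $\W_F$ on which $\<e,\nu_\W\>$ has constant sign. Hence the function
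\[
\rho=(\ell(\nu_F)-\ell_0)\,u
\]
is nonnegative on $\S$, and it is positive where $u\neq0$.

By Lemma \ref{lemX}, the fields $X(e,x)$ and $X(e,\xi)$ have divergence $2u$ and zero conormal component. Integrating the divergences of $\ell(x)X(e,x)$ and $\ell(x)X(e,\xi)$ gives
\[
3\int_\S\ell(x)u=3V,\qquad2\int_\S\ell(x)u+\int_\S\ell(\xi)u=3V.
\]
Since $\int_\S u=0$ by \eqref{mink}, we conclude that $V=\int_\S\rho$. The field $(\ell(y)-\ell_0)e$ has divergence one and is tangent to both planes $\{\delta_i=0\}$. So the divergence theorem on the cells gives $\widehat V=\int_\S\rho K_F$. Now \eqref{QV} reads
\[
0\leq Q(\varphi,\varphi)=-3\int_\S\rho D\,dA.
\]
The set $\{u\neq0\}$ is dense by unique continuation, so $D\equiv0$ and $x=y+\nu_F$ for a constant $y$. Since $\S$ meets both faces, \eqref{cap} gives $\<y,\bar N_i\>=-\o_i$ for $i=1,2$. Then $\delta_i(\nu_F)=-\<x,\bar N_i\>\geq0$ on $\S$. Thus $\nu_F\in\K$, a contradiction.
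\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\S$ be weakly stable. By Theorems \ref{thmC'} and \ref{thmA'}, it remains to exclude the case where $\K=\emptyset$ and $\S$ meets both faces. The rotation index of a simple curve is the sign of its signed area, and $A_i>0$. So if all boundary curves are simple, each face contains one with $r_C=1$, and (a) holds. Under either hypothesis, Theorem \ref{thmB'} excludes this case.
\end{proof}

\appendix
\section{Two consequences of the Wulff inequality}\label{app}

We use the Wulff inequality \cite{FM} in the following form. If $\mathcal C\subset\rr^N$ is a convex body with support function $G$, and $\Omega$ is a bounded set of finite perimeter with outer normal $\nu_\Omega$, then
\begin{equation}\label{wulff}
\int_{\p^*\Omega}G(\nu_\Omega)\geq N\,|\mathcal C|^{1/N}|\Omega|^{(N-1)/N}.
\end{equation}
Equality holds for $\Omega=\mathcal C$. Both sides are unchanged when $\mathcal C$ is translated. The two statements below are known, and we include the short proofs.

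\begin{prop}\label{propiso}
Let $\gamma$ be a finite union of closed immersed curves in $\rr^2$ with unit normal $\bar\nu$ and signed area $A=\frac12\int_\gamma\<x,\bar\nu\>>0$. If $G$ is the support function of a convex body $\mathcal C\subset\rr^2$, then
\[
\int_\gamma G(\bar\nu)\,ds\geq2\,|\mathcal C|^{1/2}A^{1/2}.
\]
\end{prop}

\begin{proof}
Translate $\mathcal C$ so that $G>0$. By $C^1$ approximation, we may assume that the only multiple points of $\gamma$ are transversal double points. Let $w$ be the winding number, which vanishes near infinity and drops by one across $\gamma$ in the direction of $\bar\nu$. Up to finitely many points, $\gamma$ is the disjoint union of the boundaries of the sets $\Omega_j=\{w\geq j\}$, $j\in\mathbb Z$, and $\bar\nu$ is their outer normal. Moreover, $A=\int w\leq\sum_{j\geq1}|\Omega_j|$. By \eqref{wulff},
\[
\int_\gamma G(\bar\nu)\,ds\geq2\,|\mathcal C|^{1/2}\sum_{j\geq1}|\Omega_j|^{1/2}\geq2\,|\mathcal C|^{1/2}A^{1/2}.\qedhere
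\]
\end{proof}

\begin{prop}[\cite{Wint,ZAT}]\label{propstable}
A truncated Wulff shape is weakly stable.
\end{prop}

\begin{proof}
After a dilation, $\S$ is the free part of the boundary of $\Omega=(y+\W)\cap B$. Let $G$ be the support function of $\Omega-y$. Then $G\leq F$, with equality at the normals of $\S$. Also $G(\bar N_i)=\o_i$ for each face that $\S$ meets.

A small volume-preserving variation of $\S$ bounds a domain $\Omega_t\subset B$ with $|\Omega_t|=|\Omega|$, which meets the same faces. Its energy satisfies
\[
\int_{\S_t}F(\nu)\,dA+\sum_i\o_i|\p\Omega_t\cap P_i|\geq\int_{\p\Omega_t}G(\nu_{\Omega_t})\geq(n+1)|\Omega|
\]
by \eqref{wulff}, with equality throughout at $t=0$. Hence the second variation is nonnegative.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Ainouz and R. Souam, \emph{Stable capillary hypersurfaces in a half-space or a slab}, Indiana Univ. Math. J. 65 (2016), 813--831.

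\bibitem{BdC} J. L. Barbosa and M. do Carmo, \emph{Stability of hypersurfaces with constant mean curvature}, Math. Z. 185 (1984), 339--353.

\bibitem{Cheng} S.-Y. Cheng, \emph{Eigenfunctions and nodal sets}, Comment. Math. Helv. 51 (1976), 43--55.

\bibitem{CK} J. Choe and M. Koiso, \emph{Stable capillary hypersurfaces in a wedge}, Pacific J. Math. 280 (2016), 1--15.

\bibitem{CF} P. Concus and R. Finn, \emph{On the behavior of a capillary surface in a wedge}, Proc. Nat. Acad. Sci. U.S.A. 63 (1969), 292--299.

\bibitem{FM} I. Fonseca and S. M\"uller, \emph{A uniqueness proof for the Wulff theorem}, Proc. Roy. Soc. Edinburgh Sect. A 119 (1991), 125--136.

\bibitem{GX} J. Guo and C. Xia, \emph{Stable anisotropic capillary hypersurfaces in a half-space}, arXiv:2301.03020. (Numbering refers to the January 2023 version.)

\bibitem{JWXZ} X. Jia, G. Wang, C. Xia and X. Zhang, \emph{Alexandrov's theorem for anisotropic capillary hypersurfaces in the half-space}, arXiv:2211.02913.

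\bibitem{Koiso} M. Koiso, \emph{Stable anisotropic capillary hypersurfaces in a wedge}, Math. Eng. 5 (2023), 1--22.

\bibitem{LX} H. Li and C. Xiong, \emph{Stability of capillary hypersurfaces with planar boundaries}, J. Geom. Anal. 27 (2017), 79--94.

\bibitem{MMY} H. Ma, J. Ma and M. Yang, \emph{Anisotropic capillary hypersurfaces in a wedge}, arXiv:2403.19815.

\bibitem{McCuan} J. McCuan, \emph{Symmetry via spherical reflection and spanning drops in a wedge}, Pacific J. Math. 180 (1997), 291--323.

\bibitem{Oka} M. Oka, \emph{Stable anisotropic capillary hypersurfaces in a wedge-shaped domain} (in Japanese), poster, November 2021.

\bibitem{Pa} B. Palmer, \emph{Stability of the Wulff shape}, Proc. Amer. Math. Soc. 126 (1998), 3661--3667.

\bibitem{RS} A. Ros and R. Souam, \emph{On stability of capillary surfaces in a ball}, Pacific J. Math. 178 (1997), 345--361.

\bibitem{Rosales} C. Rosales, \emph{Compact anisotropic stable hypersurfaces with free boundary in convex solid cones}, arXiv:2302.06538.

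\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Souam} R. Souam, \emph{On stable capillary hypersurfaces with planar boundaries}, arXiv:2111.01500.

\bibitem{Wint} W. L. Winterbottom, \emph{Equilibrium shape of a small particle in contact with a foreign substrate}, Acta Metall. 15 (1967), 303--310.

\bibitem{ZAT} R. K. P. Zia, J. E. Avron and J. E. Taylor, \emph{The summertop construction: crystals in a corner}, J. Statist. Phys. 50 (1988), 727--736.

\end{thebibliography}

\end{document}
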